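\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\PNC}{\mathrm{PNC}^1}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\NC}{\mathrm{NC}}
\begin{document}

\title{Computing power of multisoliton solutions of coupled nonlinear
Schr\"odinger equations: Shape changing collisions, register programs and
complexity classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shape changing collisions of bright solitons in the integrable $N$-coupled
nonlinear Schr\"odinger equations are known to imitate individual logic gates.
We determine what a single multisoliton solution, with no time gating, can
compute efficiently. Any linear program on $N$ registers with $\ell$
instructions and $n$ input bits is carried out, to any prescribed accuracy, by
one collision of $O(N\ell)+n$ solitons. Each bit is carried by one soliton, and
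the other incoming solitons do not depend on the input. Conversely, every
outgoing polarization of every collision of solitons with distinct velocities is
given exactly by a program of polynomial size on only $O(N)$ registers. It
follows that for each fixed $N\ge2$, including the Manakov case, collisions of
polynomial size decide exactly the nonuniform complexity class $\PNC$. If the
number of modes may grow, they decide exactly the nonuniform class $\PL$. Thus
any fixed number of modes can be replaced by two at polynomial cost, and ungated
collisions cannot simulate general circuits efficiently unless these circuits
can all be parallelized. We also show that, for fixed $N$, the outcome of a
collision can be calculated exactly with a memory logarithmic in the size of the
data.
\end{abstract}

\maketitle

\section{Introduction}

Coupled nonlinear Schr\"odinger (CNLS) equations describe pulses in birefringent
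and multimode fibers and incoherent beams in Kerr-like media. Their bright
solitons carry a polarization which changes in a collision, and this has made
them a standard model for collision based optical computing. We deal here with
the integrable $N$-CNLS system
\begin{equation}
iq_z+q_{tt}+2\mu\,(q^\dagger q)\,q=0,\qquad q=(q_1,\dots,q_N)^T,\quad\mu>0,
\label{cnls}
\end{equation}
where $z$ is the propagation distance and $t$ is the retarded time or the
transverse coordinate. The case $N=2$ is the Manakov model \cite{Man}.

Radhakrishnan, Lakshmanan and Hietarinta \cite{RLH} exhibited the intensity
redistribution in the explicit two-soliton solution. Jakubowski, Steiglitz and
Squier \cite{JSS98} wrote it as a linear fractional transformation of the
polarization state. Steiglitz \cite{St} then showed that arbitrary networks of
NAND and FANOUT gates can be built if the beams are time gated, that is, switched
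on and off during the computation. Kanna and Lakshmanan \cite{KL} extended the
transformations to $N$ modes and proposed a different point of view, in which one
multisoliton solution is itself the logic device. They discussed the COPY gate in
this way and anticipated larger gates and a multistate logic for $N>2$.

Since then the factorization of a multisoliton collision into pair collisions has
been established in general \cite{Tsu,APT,CZ}, and signal restoration has been
studied \cite{RSP}. Gates with one and two inputs have been obtained from three-
and four-soliton solutions \cite{V16,V18,V23}. In the two-input gates of
Ref.~\cite{V23}, a parameter of the output soliton is adjusted according to the
input states. Recently, Boolean functions of three variables have also been
encoded in the nonlinear spectrum of a field \cite{FCC}. On the negative side,
automata modelling solitons that exchange no state information are known to be
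far from universal \cite{JSS96}, but this does not apply to Eq.~(\ref{cnls}).
For a review see Ref.~\cite{JSS17}.

These works do not determine how the power of an ungated multisoliton solution
grows with its size. In particular, they leave the following questions.
\begin{enumerate}
\item Which computations can be done in one collision of polynomial size, if the
input is carried by a few solitons and all the other solitons are fixed?
\item Is there a matching limit, valid for every arrangement of the solitons?
\item How much is gained by using more than two modes?
\item Can time gating be avoided in an efficient general purpose computer?
\end{enumerate}

We answer these questions by showing that collisions in $N$ modes are equivalent,
up to a polynomial change of size and a constant factor in $N$, to linear
programs on $N$ registers. The number of modes thus plays the role of the memory
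of the device. This identifies the computing power with known complexity
classes, namely $\PNC$ for every fixed $N\ge2$ and $\PL$ for growing $N$.

The plan of the paper is the following. Sec.~II recalls the multisoliton solution
and its collision law. Sec.~III defines soliton machines and register programs.
In Sec.~IV we construct a collision which executes a given program. In Sec.~V we
construct a program which gives the outcome of a given collision. The complexity
classes are identified in Sec.~VI, and Sec.~VII contains the conclusion. A step
needed for $N=2$ is given in Appendix~A.

\section{Multisoliton solution and collision law}

The material of this section is known \cite{Man,Tsu,APT,CZ}. We give a short
derivation in the form required later.

\subsection{Asymptotic polarizations}

Consider solitons $S_1,\dots,S_M$ with wave numbers $k_j=k_{jR}+ik_{jI}$, where
\begin{equation}
k_{jR}>0,\qquad k_{1I}<k_{2I}<\dots<k_{MI}.
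\label{order}
\end{equation}
The labels increase with the velocity $2k_{jI}$, which is opposite to the
convention of Ref.~\cite{KL}. For nonzero vectors $\al_j\in\mathbb C^N$ and
$\eta_j=k_j(t+ik_jz)$, the $M$-soliton solution is \cite{Tsu,Yang}
\begin{equation}
q=\sum_{m=1}^M\al_me^{\eta_m}y_m,\qquad
\sum_{m=1}^M\frac{1+\mu\,\al_l^\dagger\al_m\,e^{\eta_l^*+\eta_m}}{k_l^*+k_m}\,y_m=1,
\quad l=1,\dots,M.
\label{sol}
\end{equation}
For a set $J$ of labels, let $\Gamma_J$ be the matrix with columns $\al_l$,
$l\in J$, and let $K_J=\mathrm{diag}(k_l)_{l\in J}$. Define
\begin{equation}
(G_J)_{lm}=\frac{\al_l^\dagger\al_m}{k_l^*+k_m},\qquad
\Theta_J(\lambda)=I-\Gamma_JG_J^{-1}(\lambda+K_J^*)^{-1}\Gamma_J^\dagger .
\label{theta}
\end{equation}
The matrix $G_J$ is invertible, since it is the Gram matrix of the independent
functions $\al_le^{-k_l\xi}$ on $0<\xi<\infty$.

In the frame of $S_j$ one has $\mathrm{Re}\,\eta_l\to+\infty$ for $l\in J$, where
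$J=\{1,\dots,j-1\}$ as $z\to+\infty$ and $J=\{j+1,\dots,M\}$ as $z\to-\infty$.
For the other $l\ne j$ one has $\mathrm{Re}\,\eta_l\to-\infty$. Divide the
equations with $l\in J$ in (\ref{sol}) by $e^{\eta_l^*}$, take the limit, and
eliminate the unknowns $e^{\eta_l}y_l$, $l\in J$. The result is a single soliton
with polarization vector
\begin{equation}
A^{j\pm}\propto\Theta_J(k_j)\,\al_j .
\label{pol}
\end{equation}
We write $P_j^\pm$ for the orthogonal projector on $A^{j\pm}$. Its entry
$(P_j^\pm)_{aa}$ is the fraction of the intensity of $S_j$ in the mode $a$.

\subsection{Factorized form}

For a projector $P$ of rank one put
\begin{equation}
B_j(\lambda)=I-\frac{2k_{jR}}{\lambda+k_j^*}\,P,\qquad
B_j(\lambda)^{-1}=I-P+\frac{\lambda+k_j^*}{\lambda-k_j}\,P ,
\label{B}
\end{equation}
and write $B_j^\pm$ when $P=P_j^\pm$. For $j\notin J$ we have
\begin{equation}
\Theta_{J\cup\{j\}}=B_j\,\Theta_J,\qquad
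P=\mbox{projector on }\Theta_J(k_j)\al_j .
\label{step}
\end{equation}
To see this, note that $\Theta_J$ is the only function of the form
$I-\sum_{l\in J}u_l\al_l^\dagger/(\lambda+k_l^*)$ with $\Theta_J(k_m)\al_m=0$ for
all $m\in J$, because $G_J$ is invertible. By induction $\Theta_J$ is a product
of factors (\ref{B}). Hence $\Theta_J(k_j)$ is invertible and
$\Theta_J(k_j)^\dagger\Theta_J(-k_j^*)=I$. The residue of $B_j\Theta_J$ at
$-k_j^*$ is therefore of the form $u\al_j^\dagger$. The remaining conditions
which characterize $\Theta_{J\cup\{j\}}$ are immediate.

Adding the solitons in increasing and in decreasing order, we obtain the
collision law
\begin{subequations}
\begin{eqnarray}
\al_j&\propto&B_M^-(k_j)^{-1}\cdots B_{j+1}^-(k_j)^{-1}A^{j-},\label{in}\\
A^{j+}&\propto&B_{j-1}^+(k_j)\cdots B_1^+(k_j)\,\al_j,\label{out}\\
B_1^-(\lambda)\cdots B_M^-(\lambda)&=&B_M^+(\lambda)\cdots B_1^+(\lambda).
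\label{refac}
\end{eqnarray}
\end{subequations}
Any incoming polarizations can be prescribed through (\ref{in}). Rescaling
$\al_j$ changes the position and the phase of $S_j$ but none of the projectors.
The outgoing projectors thus depend only on the wave numbers and the incoming
projectors.

\section{Soliton machines and register programs}

\subsection{Definitions}

The input is a string $x=(x_1,\dots,x_n)$ of bits. A \emph{soliton machine} with
$N$ modes consists of wave numbers obeying (\ref{order}), an output label $r$, and
an incoming polarization for each soliton. Each polarization is either fixed or
is selected from two given vectors by one input bit. All these data have rational
real and imaginary parts, and the vectors need not be normalized. The output is
$P_r^+(x)$. The machine \emph{accepts} $x$ if $(P_r^+)_{11}>1/2$. This is a
threshold reading of the kind used in Ref.~\cite{V23}.

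Let $e_1,e_2,\dots$ be the coordinate vectors. Put $E_{ab}(c)=I+ce_ae_b^T$ for
$a\ne b$, and let $D_a(c)$ be the identity matrix with its $a$th diagonal entry
replaced by $c$. A \emph{register program} of width $w$ is a sequence of
$w\times w$ matrices, called instructions, of the forms
\begin{equation}
E_{ab}(c),\qquad E_{ab}(cx_i),\qquad D_a(c),\qquad c\in\mathbb Q .
\label{instr}
\end{equation}
They are applied successively to $e_1$ and produce a final vector $v(x)$, whose
entries are the contents of the $w$ registers. The program \emph{computes} the
first entry. This is a version of the linear straight-line programs of Ben-Or and
Cleve \cite{BC}.

The \emph{size} $S$ of a machine or a program is the number of binary digits in
its description. We take $S$ to be at least $n$, and at least $N$ or $w$. Thus
both the number of solitons and the precision of their parameters are counted.
The distance between two directions is the operator norm of the difference of
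their projectors. Constants in $O(\cdot)$ estimates of sizes and widths are
absolute.

\subsection{Three elementary rules}

\noindent\emph{(a) Composition.} Suppose that the entries of some matrices of
order $m$ are computed by programs of width $w$. Then each entry of the product
of these matrices is computed by a program of width $w+2m$, whose size is
polynomial in the total size of the given programs.

Indeed, a program for $h$ turns $\rho e_1$ into a vector with first entry $h\rho$.
So $h$ times one register can be added to another with the help of $w$ auxiliary
registers, which are then cleared by $D_a(0)$. Keep the current vector in $m$
registers and build the next one in $m$ further registers. The case $m=1$ gives
products of any number of factors. The case $m=2$, with the matrices $E_{12}(h)$,
gives sums. Complex constants and complex conjugation are handled by storing real
and imaginary parts separately, which multiplies the width by a constant.

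\noindent\emph{(b) Extraction of a coefficient.} Consider a Laurent polynomial in
an auxiliary variable, with exponents between $-D$ and $D$. By Lagrange
interpolation, each coefficient is a linear combination of its values at
$1,2,\dots,2D+1$. The weights are rational numbers with $D^{O(1)}$ digits.

\noindent\emph{(c) Choice of a small parameter.} Let $u(\eps)$ be a nonzero vector
of Laurent polynomials whose direction tends to that of $v$ as $\eps\to0$. Suppose
that, after clearing denominators, the coefficients have integer real and
imaginary parts and their moduli add up to at most $2^p$. The lowest nonzero
coefficient vector is parallel to $v$ and has norm at least one. Hence, for
$0<\eps\le2^{-p-s-2}$, the direction of $u(\eps)$ is within $2^{-s}$ of that of
$v$.

The sum of the moduli of the coefficients is submultiplicative. Therefore $p$
remains polynomially bounded under matrix products of polynomial length and
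determinants of polynomial order.

\section{Multisoliton solutions as register programs}

We now construct an $N$-mode machine which executes a given program of width
$N\ge2$ with $\ell$ instructions. We assume $v(x)\ne0$ for all $x$. The slowest
solitons, called probes, first acquire copies of the input bits through
(\ref{in}). Their mutual collisions (\ref{out}) then multiply the instructions
together.

\subsection{Factorization of the program}

Delete the instructions $E_{ab}$ with $c=0$, and replace each $D_a(0)$ by
$D_a(\eps)$. By rule (c), a rational $\eps$ with $(S+s)^{O(1)}$ digits changes the
direction of $v(x)$ by at most $2^{-s-1}$, for every $x$. All instructions are now
invertible. We use the identity
\begin{equation}
E_{ab}(\gamma)=D_b(1/2)\,\big[E_{ab}(\gamma)\,D_b(2)\,E_{ab}(\gamma)^{-1}\big].
\end{equation}
It allows us to write
\begin{equation}
v(x)=W_1W_2\cdots W_L\,e_1,\qquad W_\nu=C_\nu Y_\nu C_\nu^{-1},\qquad L\le2\ell,
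\label{levels}
\end{equation}
where each \emph{level} $\nu$ is of one of two types:
\begin{enumerate}
\item[(i)] $C_\nu=I$ and $Y_\nu=D_a(c)$, with $c\ne0$;
\item[(ii)] $C_\nu=E_{ab}(\gamma)$ and $Y_\nu=D_b(2)$, with $\gamma=c$ or
$\gamma=cx_i$, and $c\ne0$.
\end{enumerate}

\subsection{Probe solitons}

Let $\del>0$ be a small parameter. We write $X\simeq X_0$ if $X$ is a nonzero
scalar multiple of $X_0+O(\del)$. Every soliton of the machine is given
\begin{equation}
k_{jI}=j\,\del^{L+2},
\end{equation}
so that (\ref{order}) holds whatever positive amplitudes we choose.

The probes are $S_1,\dots,S_r$, with $r=NL+1$. The last probe is the output
soliton, and the others form $L$ levels of $N$ probes each. We set
\begin{equation}
k_{jR}=1+\del^\nu(Y_\nu)_{mm}\quad\mbox{for }j=(\nu-1)N+m,\ 1\le m\le N,
\qquad k_{rR}=1 .
\label{probes}
\end{equation}
Our first aim is to arrange that
\begin{equation}
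\al_{(\nu-1)N+m}\simeq C_\nu e_m,\qquad\al_r\simeq e_1 .
\label{target}
\end{equation}
All these vectors are coordinate vectors, except for $C_\nu e_b=e_b+\gamma e_a$ in
a level of type (ii). We call the corresponding probe a \emph{reader}. Readers are
launched with polarization $e_1$. Every other probe is launched with the
coordinate vector required by (\ref{target}).

The factors in (\ref{in}) which belong to probes act first. They are diagonal and
invertible, so they leave these coordinate directions exactly unchanged. Note also
that, by (\ref{probes}), a reader $j$ and any other probe $j'$ satisfy
\begin{equation}
k_{j'R}-k_{jR}=\del^{\nu'}\big(c'+O(\del)\big)\quad
\mbox{for some }\nu'\le L,\ c'\ne0 .
\label{gap}
\end{equation}

\subsection{Control solitons acting on one reader}

Fix a reader $j$. Let $\Sigma=\sum_{m=1}^Nd_m\Pi_m$, where the $\Pi_m$ project on
mutually orthogonal rational vectors and the $d_m$ are nonzero rationals. Take $N$
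control solitons with consecutive labels larger than $r$. The $m$th of them has
incoming projector $\Pi_m$ and a wave number $\kappa_m$ with
\begin{equation}
\mathrm{Re}\,\kappa_m=k_{jR}-\del^{L+1}/d_m .
\end{equation}
By (\ref{B}), their joint factor in (\ref{in}) for a probe $j'$ is
\begin{equation}
\sum_{m=1}^Ng_m\Pi_m,\qquad g_m=\frac{k_{j'}+\kappa_m^*}{k_{j'}-\kappa_m}.
\end{equation}
For $j'=j$ we have $g_m=2\del^{-L-1}(d_m+O(\del))$. For $j'\ne j$, Eq.~(\ref{gap})
gives $g_m=2\del^{-\nu'}(1/c'+O(\del))$, whose leading term does not depend on
$m$. Hence the factor is $\simeq\Sigma$ for the chosen reader and $\simeq I$ for
every other probe.

The matrices $D_a(c)$ with $c\ne0$ have the form $\Sigma$. In the plane of $e_a$
and $e_b$ one also has
\begin{equation}
E_{ab}(c)=D_a(2c/3)\begin{pmatrix}3/2&1\\1&0\end{pmatrix}
\begin{pmatrix}0&1\\1&0\end{pmatrix}D_a\big(3/(2c)\big).
\end{equation}
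The two middle factors have the orthogonal eigenvectors $(2,1),(1,-2)$ and
$(1,1),(1,-1)$, respectively. Now let $X$ be an invertible rational matrix acting
on at most four coordinates. By Gaussian elimination, $X$ is a product of a
bounded number of matrices of the form $\Sigma$. So $X$ can be applied to one
reader alone, by $O(N)$ control solitons.

\subsection{Reading the input}

The bit $x_i$ is carried by one soliton with $k_R=1/3$. Its polarization is $e_1$
if $x_i=0$ and $e_2$ if $x_i=1$. For every probe, its factor in (\ref{in}) is
$\simeq D_1(2)$ or $\simeq D_2(2)$, respectively. We label the solitons which
follow the probes in this order:
\begin{enumerate}
\item For $i=1,\dots,n$ in turn, we place the controls which apply $X_1$ to each
reader with $\gamma=cx_i$, then the $i$th input soliton, and then the controls
which apply $X_2$ to the same readers. Here $X_1$ and $X_2$ act on the first two
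modes as
\begin{equation}
X_1=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
X_2=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\end{equation}
\item Finally we place the controls which apply to each reader an invertible
matrix $X_3$ acting on the coordinates $1,2,a,b$. If $\gamma=cx_i$, we require
$X_3e_1=e_b$ and $X_3e_2=e_b+ce_a$. If $\gamma=c$, we require $X_3e_1=e_b+ce_a$.
\end{enumerate}

Let us follow a reader of $x_i$ through (\ref{in}), to leading order. The earlier
input solitons have diagonal factors and leave it along $e_1$. The next three
steps give
\begin{equation}
\begin{pmatrix}1\\0\end{pmatrix}\to\begin{pmatrix}1\\1\end{pmatrix}\to
\begin{pmatrix}2\\1\end{pmatrix}\to\begin{pmatrix}3\\0\end{pmatrix}\ (x_i=0),
\qquad
\begin{pmatrix}1\\0\end{pmatrix}\to\begin{pmatrix}1\\1\end{pmatrix}\to
\begin{pmatrix}1\\2\end{pmatrix}\to\begin{pmatrix}0\\3\end{pmatrix}\ (x_i=1).
\end{equation}
The later input solitons preserve both final directions, and $X_3$ then produces
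$e_b+cx_ie_a$. A reader with $\gamma=c$ stays along $e_1$ until $X_3$ acts. Every
other probe keeps its coordinate direction. All the limiting matrices are
invertible, so the errors remain $O(\del)$. This proves (\ref{target}).

\subsection{Collisions among the probes}

Suppose that $J$ has $N$ elements and that $\Gamma=\Gamma_J$ is invertible. The
definition of $G=G_J$ gives $\Gamma^\dagger\Gamma=(\lambda+K^*)G-G(\lambda-K)$,
with $K=K_J$. Equation (\ref{theta}) then becomes
\begin{equation}
\Theta_J(\lambda)=\Gamma\,G^{-1}(\lambda+K^*)^{-1}G\,(\lambda-K)\,\Gamma^{-1}.
\label{square}
\end{equation}
Let $\Theta^{(\nu)}=B_{\nu N}^+\cdots B_1^+$ and $Z_\nu=W_1\cdots W_\nu$, with
$\Theta^{(0)}=Z_0=I$. We claim that
\begin{equation}
\Theta^{(\nu)}(k_j)\simeq Z_\nu\qquad\mbox{for }\nu N<j\le r .
\label{claim}
\end{equation}
Assume this for $\nu-1$. By (\ref{step}) and (\ref{out}), the product of the $N$
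outgoing factors of level $\nu$ is the function (\ref{theta}) formed with the wave
numbers of that level and the vectors $\Theta^{(\nu-1)}(k_l)\al_l$. After
rescaling these vectors we have
\begin{equation}
\Gamma=Z_{\nu-1}C_\nu+O(\del),\qquad G=\tfrac12\Gamma^\dagger\Gamma+O(\del),
\end{equation}
and both matrices have invertible limits. For a probe $j>\nu N$ one has
$k_j=1+O(\del^{\nu+1})$, so that
\begin{equation}
k_j+K^*=2I+O(\del),\qquad k_j-K=-\del^\nu\big(Y_\nu+O(\del)\big).
\end{equation}
By (\ref{square}), the product for level $\nu$ at $\lambda=k_j$ is
$\simeq Z_{\nu-1}W_\nu Z_{\nu-1}^{-1}$. Multiplying on the right by
$\Theta^{(\nu-1)}(k_j)\simeq Z_{\nu-1}$ gives (\ref{claim}). For $\nu=L$ and $j=r$
we obtain
\begin{equation}
A^{r+}\simeq W_1\cdots W_L\,e_1=v(x).
\end{equation}

It remains to choose $\del$. After multiplication by its scalar denominators,
(\ref{in}) expresses $\al_j$ as a product of at most $M$ matrices which are
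polynomial in $\del$. By Cramer's rule, (\ref{pol}) expresses $A^{r+}$ through
determinants of order $r$. Their entries become polynomials in $\del$ when the
rows are multiplied by their denominators $\prod_m(k_l^*+k_m)$. So rule (c)
applies with $p=(S+s)^{O(1)}$, uniformly in $x$. A value $\del=2^{-(S+s)^{O(1)}}$
makes all amplitudes positive and the error at most $2^{-s-1}$. There are $NL+1$
probes, $O(NL)$ controls and $n$ input solitons. We have thus proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Consider a program of width $N\ge2$ and
size $S$, with $\ell\ge1$ instructions and with $v(x)\ne0$ for all $x$. For every
integer $s\ge1$ there is an $N$-mode machine with $O(N\ell)+n$ solitons and size
$(S+s)^{O(1)}$ whose output polarization is within $2^{-s}$ of the direction of
$v(x)$, for all $x$. Each bit selects the polarization, $e_1$ or $e_2$, of exactly
one soliton. All other incoming data are independent of $x$.}

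\section{Outgoing polarizations from programs of small width}

We turn to the converse and consider an arbitrary machine of size $S$. Following
the pair collisions one by one requires storing all $M$ polarizations. The
determinants in (\ref{pol}) also have order up to $M$. We show that $O(N)$
registers are nevertheless enough.

Call a quantity \emph{accessible} if it is computed by a program of width $O(N)$
and size $S^{O(1)}$. We shall use rules (a) and (b) only a bounded number of
times, with matrices of order $O(N)$, so that they preserve accessibility.

\subsection{Reduction to a block Toeplitz system}

We use the moment method for divisors of matrix polynomials \cite{GLR}. Put
\begin{equation}
F_j^\pm=(\lambda+k_j^*)I-2k_{jR}P_j^\pm,\qquad
\hat F_j=(\lambda-k_j)I+2k_{jR}P_j^- ,
\end{equation}
so that $F_j^-\hat F_j=(\lambda-k_j)(\lambda+k_j^*)I$. By (\ref{refac}),
\begin{equation}
F\equiv F_1^-\cdots F_M^-=F_M^+\cdots F_1^+,\qquad
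F^{-1}=\frac{\hat F_M\cdots\hat F_1}{\pi(\lambda)},\qquad
\pi(\lambda)=\prod_{j=1}^M(\lambda-k_j)(\lambda+k_j^*).
\end{equation}
The $2M$ zeros of $\pi$ are distinct. Let $\Lambda=\{k_j,-k_j^*:j\le r\}$, and
define the moments
\begin{equation}
H_a=\sum_{\xi\in\Lambda}\mathop{\rm Res}_{\lambda=\xi}\lambda^aF^{-1}
=\sum_{\xi\in\Lambda}\frac{\xi^a}{\pi'(\xi)}\,\hat F_M(\xi)\cdots\hat F_1(\xi).
\label{moments}
\end{equation}
Each $P_j^-$ is an affine function of at most one input bit. By rule (a), the
entries of $H_a$ are accessible for $a<2r$.

Introduce the monic polynomials
\begin{equation}
U=F_r^+\cdots F_1^+=\sum_{b=0}^rU_b\lambda^b,\qquad\tilde U=F_1^-\cdots F_r^- .
\end{equation}
The functions $UF^{-1}=(F_M^+\cdots F_{r+1}^+)^{-1}$ and
$F^{-1}\tilde U=(F_{r+1}^-\cdots F_M^-)^{-1}$ have no poles in $\Lambda$. The first
of these facts gives $\sum_bU_bH_{a+b}=0$ for all $a\ge0$. For $a<r$ this reads
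\begin{equation}
(U_{r-1},\dots,U_0)\,T=-(H_r,\dots,H_{2r-1}),\qquad
T=(f_{a-b})_{a,b=0}^{r-1},\quad f_m=H_{r-1-m}.
\label{system}
\end{equation}

The block Toeplitz matrix $T$ is invertible. To prove this, let
$y(\lambda)=\sum_{b<r}y_b\lambda^b$ be a row vector with $\sum_by_bH_{a+b}=0$ for
$0\le a<r$. Let $h$ be the sum of the principal parts of $yF^{-1}$ at the points
of $\Lambda$. Then $h=O(\lambda^{-r-1})$ at infinity. Since $yF^{-1}\tilde U$ has no
pole in $\Lambda$, the function $h\tilde U$ is entire. It tends to zero at
infinity, so $h=0$. Thus $yF^{-1}$ has no pole in $\Lambda$, and neither has
$yU^{-1}=yF^{-1}F_M^+\cdots F_{r+1}^+$. But all poles of $U^{-1}$ lie in $\Lambda$.
So $yU^{-1}$ is entire and tends to zero, which gives $y=0$.

The outgoing polarizations are contained in the coefficient
\begin{equation}
U_{r-1}=\sum_{j=1}^r\big(k_j^*I-2k_{jR}P_j^+\big).
\label{spin}
\end{equation}

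\subsection{Powers of the block Toeplitz matrix}

Put $f_m=0$ for $|m|\ge r$ and $f(\zeta)=\sum_mf_m\zeta^m$. The block $(T^d)_{ab}$
is a sum over walks from $b$ to $a$ which stay in $\{0,\dots,r-1\}$. Following such
a walk directly requires width $Nr$. To avoid this, we replace the sharp
restriction by the rational weight
\begin{equation}
\chi(m)=\frac1{1-u\sigma^{2m+1}}-\frac1{1-u\sigma^{2m+1-2r}}.
\label{chi}
\end{equation}
At $u=1$ and $\sigma\to0$, this weight tends to $1$ for $0\le m<r$ and to $0$ for
all other integers $m$. Its expansion in $u$, on the other hand, acts by
dilations of $\zeta$. The underlying fact, that Jackson sums deform the
Wiener--Hopf projection, is familiar from the theory of Baxter operators
\cite{Rota}.

Fix $0\le a,b<r$ and $1\le d\le Nr$. Consider the finite sum
\begin{equation}
\Phi(u,\sigma)=\sum_{m_1,\dots,m_{d-1}\in\mathbb Z}
f_{a-m_{d-1}}\chi(m_{d-1})\cdots f_{m_2-m_1}\chi(m_1)\,f_{m_1-b}\,\chi(b).
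\label{Phi}
\end{equation}
Then $\Phi(1,\sigma)\to(T^d)_{ab}$ as $\sigma\to0$.

We first recover this limit from finitely many Taylor coefficients in $u$. In
every nonzero term of (\ref{Phi}) one has $|m_i|<dr$. Hence the two exponents in
(\ref{chi}) are distinct odd integers of modulus less than $2(d+1)r$. Put
\begin{equation}
\Delta(u,\sigma)=\prod_{y=1,3,\dots,2(d+1)r-1}
\big[(1-u\sigma^y)(u-\sigma^y)\big]^d,\qquad Q=2d(d+1)r .
\end{equation}
Since $(1-u\sigma^{-y})^{-1}=-\sigma^y/(u-\sigma^y)$, the product $\Delta\Phi$ is a
polynomial in $u$ and $\sigma$, of degree at most $Q$ in $u$. Also
$\Delta(1,0)=1$. Therefore
\begin{equation}
(T^d)_{ab}=(\Delta\Phi)\big|_{u=1,\,\sigma=0}
=[u^Q\sigma^0]\,(1+u+\dots+u^Q)\,\Delta\,\Phi .
\label{recover}
\end{equation}
Here the square brackets denote a coefficient, and $\Phi$ is expanded in powers of
$u$. Only $\Phi$ modulo $u^{Q+1}$ is needed.

We next obtain this expansion from a recurrence of small order. Let $\chi$ act on
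Laurent polynomials by $\zeta^m\mapsto\chi(m)\zeta^m$. Expanding (\ref{chi}) gives
\begin{equation}
(\chi V)(\zeta)=X(\zeta)-Y(\zeta),\qquad
X=\sum_{j\ge1}(u\sigma)^jV(\sigma^{2j}\zeta),\qquad
Y=\sum_{j\ge1}(u\sigma^{1-2r})^jV(\sigma^{2j}\zeta).
\label{XY}
\end{equation}
Since $\chi=O(u)$, the equation $V=\zeta^bI+\tau f\,\chi V$ has the unique solution
$V=\sum_{i\ge0}\tau^i(f\chi)^i\zeta^b$ as a formal power series in $u$. By
(\ref{Phi}), the coefficient of $\tau^d\zeta^a$ in $V$ is $\Phi$.

Let the subscript $j$ denote evaluation at $\zeta_j=\sigma^{2j}\zeta$. Then
(\ref{XY}) gives
\begin{subequations}\label{rec}
\begin{eqnarray}
V_j&=&\zeta_j^{\,b}I+\tau f(\zeta_j)(X_j-Y_j),\\
X_{j-1}&=&u\sigma\,(V_j+X_j),\\
Y_{j-1}&=&u\sigma^{1-2r}(V_j+Y_j).
\end{eqnarray}
\end{subequations}
Run this recurrence downwards from $X_Q=Y_Q=0$, and call the resulting value of
$V_0$ by the name $\tilde V$. The true $X_Q$ and $Y_Q$ are $O(u)$, and each step
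multiplies the error by $u$. Hence $\tilde V=V+O(u^{Q+1})$, and (\ref{recover})
becomes the exact identity
\begin{equation}
(T^d)_{ab}=[u^Q\sigma^0\tau^d\zeta^a]\;(1+u+\dots+u^Q)\,\Delta(u,\sigma)\,
\tilde V(u,\sigma,\tau,\zeta).
\label{key}
\end{equation}

For each column of $\tilde V$, the recurrence (\ref{rec}) is a product of $Q+1$
matrices of order $2N+1$, acting on the corresponding columns of $X$ and $Y$ and a
constant $1$. The expression in (\ref{key}) is a Laurent polynomial in four
variables, with exponents bounded by a polynomial in $Nr$. At positive integer
values of these variables, of polynomial magnitude, it is accessible by rule (a).
Four applications of rule (b) now show that the entries of $T^d$ are accessible.

\subsection{Solution of the system}

We pass from the powers of $T$ to its inverse by the trace method of Le Verrier
and Csanky \cite{Cs}. Let $R=Nr$ and
$\det(I-\vartheta T)=\sum_{i=0}^Rc_i\vartheta^i$. The identity
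$\det=\exp\mathrm{tr}\log$ and the Cayley--Hamilton theorem give
\begin{equation}
c_i=[\vartheta^i]\sum_{m=0}^R\frac1{m!}
\Big(-\sum_{d=1}^R\frac{\vartheta^d}{d}\,\mathrm{tr}\,T^d\Big)^m,\qquad
c_RT^{-1}=-\sum_{i=0}^{R-1}c_iT^{R-1-i}.
\end{equation}
Hence $c_R=\pm\det T\ne0$ is accessible, and by (\ref{system}) so is $c_RU_{r-1}$.

If $r>1$, repeat the argument with $r-1$ in place of $r$ and subtract the two
equations (\ref{spin}). In either case we obtain an accessible $\omega(x)\ne0$,
the product of the determinants used, such that $\omega P_r^+$ is accessible.
Multiplying by $\omega^*$ proves the following.

\medskip\noindent\textbf{Result 2.} \emph{For every $N$-mode machine of size $S$
there is a function $D(x)>0$ such that $D(x)$, and the real and imaginary parts of
all entries of $D(x)P_r^+(x)$, are computed exactly by programs of width $O(N)$
and size $S^{O(1)}$.}

\medskip
No restriction is placed here on the position of the output soliton, or on the
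number of solitons controlled by one bit. The proof also covers multistate
inputs. If a soliton has several admissible polarizations, its projector is a
linear function of the bits which indicate the chosen one, and this is all that
was used after (\ref{moments}).

\section{Computing power of multisoliton solutions}

\subsection{The complexity classes}

Consider a sequence of Boolean functions $b_n$ of $n$ bits. We use the nonuniform
versions of all classes, so that no rule is required for producing the $n$th
device.

The sequence is in $\PNC$ \cite{CMTV} if $b_n(x)=1$ exactly when $\phi_n(x)>0$,
where $\phi_n$ is an arithmetic formula of depth $O(\log n)$. Such a formula has
binary gates $+$ and $\times$, and leaves $x_i$, $0$ and $\pm1$.

The sequence is in $\PL$, probabilistic logarithmic space \cite{AO}, if the same
holds with $\phi_n$ an entry of a product of polynomially many matrices of
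polynomial order. The entries of these matrices are affine in $x$, with integer
coefficients having polynomially many digits.

One has $\NC^1\subseteq\PNC\subseteq\PL\subseteq\NC^2$, where $\NC^m$ denotes
Boolean circuits of polynomial size and depth $O(\log^mn)$. Thus $\PNC$ contains,
for example, every Boolean formula of polynomial size. The class $\PL$ contains
reachability in directed graphs and the sign of an integer determinant.

\subsection{Upper limits}

By Result 2, a machine accepts $x$ exactly when the value
$D(x)\,[2(P_r^+)_{11}-1]$ of a program of width $O(N)$ and size $S^{O(1)}$ is
positive. Multiplying each instruction by a positive integer clears the
denominators without changing this sign. So machines of polynomial size decide
only sequences in $\PL$.

Now multiply the instruction matrices along a balanced binary tree. An integer
with $S^{O(1)}$ digits has a formula of depth $O(\log S)$, and each level of the
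tree adds depth $O(\log N)$. Acceptance is therefore decided by the sign of a
formula of depth
\begin{equation}
O(\log N\,\log S).
\label{depth}
\end{equation}
For fixed $N$ and polynomial size, the sequence is in $\PNC$.

\subsection{Attainment of the limits}

Let $\phi(x)$ be integer valued. Put $y=2\phi-1$ and suppose that $|y|\le2^p$. To
turn the sign of $y$ into a large contrast we use Newman's product, as in
Ref.~\cite{BRS}:
\begin{equation}
\mathcal P(y)=\prod_{i=0}^p(y+2^i)^{2n},\qquad
v=\big(\mathcal P(y),\mathcal P(-y),0,\dots,0\big)^T .
\label{newman}
\end{equation}
For $1\le y\le2^p$, all the ratios $|2^i-y|/(2^i+y)$ are at most $1$, and one of
them is at most $1/3$. Hence $\mathcal P(-y)\le9^{-n}\mathcal P(y)$. For negative
$y$ the two entries exchange roles. So at most the fraction $81^{-n}$ of $|v|^2$
lies outside the first entry if $\phi>0$, and outside the second entry if
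$\phi\le0$.

For a sequence in $\PL$, the number $p$ is polynomial in $n$. Rule (a) gives a
program of polynomial width and size with final vector $v$, and Result 1 with
$s=n+2$ turns it into a machine.

For a formula $\phi$ of depth $d$, one can take $p=2^d+2$. In Appendix~A we obtain
a program with only two registers and size $(2^dn)^{O(1)}$, whose final direction
is within $2^{-n-2}$ of that of $v$. Result 1 with $s=n+2$ turns it into a
two-mode machine of size $(2^dn)^{O(1)}$. Further modes can be left empty.

In both cases the fraction of the output intensity outside the correct mode is at
most $81^{-n}+2^{-n-1}<2^{-n}$. Together with Sec.~VI\,B, this gives the main
result.

\medskip\noindent\textbf{Result 3.} \emph{(i) For each fixed $N\ge2$, a sequence
of Boolean functions is decided by $N$-mode soliton machines of polynomial size if
and only if it belongs to $\PNC$.}

\emph{(ii) If $N$ may depend on $n$, a sequence is decided by soliton machines of
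polynomial size if and only if it belongs to $\PL$.}

\emph{(iii) For every $N$-mode machine of size $S$ there is a two-mode machine of
size $S^{O(\log N)}$ which accepts the same inputs.}

\emph{The machines constructed in all three cases use one soliton per input bit.
More than the fraction $1-2^{-n}$ of their output intensity is in mode 1 for
accepted inputs and in mode 2 for rejected inputs.}

\medskip
Part (iii) follows by applying the two-mode construction to the formula of depth
(\ref{depth}). It shows that the multistate logic proposed in Ref.~\cite{KL} gives
at most a polynomial saving for any fixed number of modes.

\subsection{Time gating and prediction of collisions}

With time gating, arbitrary networks of logic gates can be wired \cite{St}.
Result 3 states exactly when gating can be omitted at polynomial cost. Every
Boolean circuit family of polynomial size can be replaced by ungated machines of
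polynomial size if and only if all such families lie in $\PNC$ (for fixed $N$) or
in $\PL$ (for growing $N$). Either alternative would mean that every polynomial
size circuit can be replaced by one of polynomial size and depth $O(\log^2n)$.
This is widely believed to be false, although it has not been disproved.

There is also an unconditional consequence for the prediction of collisions. We
use the known fact that iterated sums and products of integers, iterated products
of polynomials in one variable, and the recovery of an integer from its residues
modulo small primes can all be done in logarithmic work space \cite{CDL}.

The program of Sec.~V consists of a bounded number of nested loops of polynomial
length. Each of its constants comes from the data of the collision by a bounded
number of the operations just listed. The program can therefore be generated in
work space $O(\log S)$. Clear its denominators and run it modulo each of
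$S^{O(1)}$ primes with $O(\log S)$ digits. Each run stores $O(N)$ residues, and the
exact integers are then recovered from the residues. This gives the following.

\medskip\noindent\textbf{Result 4.} \emph{Given the wave numbers and incoming
polarizations of a collision, written with $S$ binary digits, all outgoing
projectors can be calculated exactly, as ratios of integers, in work space
$O(N\log S)$. In particular, Manakov collisions can be predicted in logarithmic
space.}

\section{Conclusion}

We have determined the computing power of the multisoliton solutions of the
$N$-CNLS equations, regarded as logic devices in the sense of Ref.~\cite{KL}. One
shape changing collision in $N$ modes executes any linear program on $N$
registers. Conversely, $O(N)$ registers suffice to reproduce any such collision,
however many solitons take part. The resulting classes are $\PNC$ for each fixed
$N\ge2$ and $\PL$ for growing $N$.

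The construction of Sec.~IV uses wave numbers which are exponentially close to one
another. Their description is short, but the propagation distance needed to
separate the solitons is exponentially large, and we make no claim of tolerance
to noise. The limits of Secs.~V and VI\,B hold even when such fine tuning is
allowed. It remains to find the exact class obtained when the parameters have only
inverse polynomial accuracy, and to include bound states of solitons with equal
velocities. By Result 3, the question whether a growing number of modes gives more
than a polynomial advantage is the same as the open question whether
$\PNC\ne\PL$.

\appendix
\section{Programs with two registers}

Write $E(h)=E_{12}(h)$, and let $\mathcal J$ be the $2\times2$ matrix which
exchanges the two coordinates. By Gaussian elimination, $\mathcal J$ is a product
of a bounded number of instructions.

We first show that a formula $\psi$ of depth $d'$, with rational constants allowed
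at its leaves, has a product of invertible instructions
\begin{equation}
\mathcal W_\psi(\eps)=E(\psi)+O(\eps).
\label{word}
\end{equation}
The product has length $O(4^{d'})$, and its constants are rational multiples of
powers $\eps^m$ with $|m|=O(4^{d'})$. Approximation of formulas in width two is due
to Bringmann, Ikenmeyer and Zuiddam \cite{BIZ}. We give a version based on the
commutator of Ref.~\cite{BC}, so that the sizes can be checked.

A leaf is a single instruction. For a sum we take
$\mathcal W_{\psi+\psi'}=\mathcal W_\psi\mathcal W_{\psi'}$. For a product, put
\begin{subequations}
\begin{eqnarray}
\mathcal A&=&D_1(\eps)\,\mathcal W_\psi(\eps^4)\,D_1(\eps^{-1})
=E_{12}(\eps\psi)+O(\eps^3),\\
\mathcal B&=&\mathcal J D_1(\eps)\,\mathcal W_{\psi'}(\eps^4)\,D_1(\eps^{-1})\mathcal J
=E_{21}(\eps\psi')+O(\eps^3).
\end{eqnarray}
\end{subequations}
Their inverses are products of instructions of the same lengths, and
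\begin{equation}
\mathcal A\mathcal B\mathcal A^{-1}\mathcal B^{-1}
=I+\eps^2\psi\psi'\begin{pmatrix}1&0\\0&-1\end{pmatrix}+O(\eps^3).
\end{equation}
Conjugation by $E(-1/2)$ changes the $(1,2)$ entry of the displayed constant matrix
to $1$. Hence
\begin{equation}
\mathcal W_{\psi\psi'}\equiv D_1(\eps^{-2})E(-1/2)\,
\mathcal A\mathcal B\mathcal A^{-1}\mathcal B^{-1}\,E(1/2)D_1(\eps^2)
=E(\psi\psi')+O(\eps).
\end{equation}
At each gate the length and the largest exponent grow by at most a factor four,
plus a constant. This proves (\ref{word}).

We now produce the vector (\ref{newman}). The polynomials $\mathcal P_0=\mathcal P(y)$
and $\mathcal P_1=\mathcal P(-y)$ are monic and coprime. Euclid's algorithm with
monic remainders gives
\begin{equation}
\mathcal P_{i-1}=\psi_i\mathcal P_i+\rho_i\mathcal P_{i+1},\qquad i=1,\dots,m,
\end{equation}
with $\mathcal P_m=1$, $\mathcal P_{m+1}=0$, $\rho_m=1$, all $\rho_i\ne0$, and
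$m\le2n(p+1)+1$. Consequently
\begin{equation}
\begin{pmatrix}\mathcal P(y)\\\mathcal P(-y)\end{pmatrix}
=\big[E(\psi_1)D_1(\rho_1)\mathcal J\big]\cdots\big[E(\psi_m)D_1(\rho_m)\mathcal J\big]\,e_1 .
\label{euclid}
\end{equation}
For integer polynomials, the quotients $\psi_i$ and the constants $\rho_i$ of this
algorithm have numerators and denominators whose number of digits is polynomial in
the degree and the coefficient length of the input (Ref.~\cite{GG}, Sec.~6.11).
Here this number is $(np)^{O(1)}$.

Let $\phi$ have depth $d$, and let $p=2^d+2$. Each $\psi_i(2\phi-1)$ is a balanced
sum of balanced products, and so is a formula of depth $O(d+\log n)$ with such
constants. Replace every $E(\psi_i)$ in (\ref{euclid}) by the product (\ref{word}).
The resulting program has length $(2^dn)^{O(1)}$ and final vector $v+O(\eps)$. By
rule (c), a value $\eps=2^{-(2^dn)^{O(1)}}$ brings its direction within $2^{-n-2}$
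of that of $v$ for every $x$. The size of the program is then $(2^dn)^{O(1)}$, as
required.

\end{document}
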